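\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{them}[prop]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cb}[2]{\llbracket #1,#2\rrbracket}
\newcommand{\ps}{\pi^{\sharp}}
\newcommand{\an}{\mathsf{a}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Local Structure of Poisson Quasi-Nijenhuis Manifolds}
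\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a splitting theorem for smooth Poisson quasi-Nijenhuis manifolds at an arbitrary point. Up to a gauge transformation, such a manifold is locally the product of a symplectic manifold and one factor for each eigenvalue transverse to the symplectic leaf, and the factors with non-real eigenvalues are holomorphic. We also prove that a Poisson quasi-Nijenhuis manifold without real transverse eigenvalues carries a canonical twisted generalized complex structure. As a consequence of the splitting theorem, the Nijenhuis torsion can be removed locally when the transverse eigenvalues are at most double. This fails for triple eigenvalues, where we find an obstruction given by a period of a K3 surface.
\end{abstract}

\tableofcontents

\section{Introduction}

Poisson quasi-Nijenhuis manifolds are due to Sti\'enon and Xu \cite{SX}. Such a manifold carries a Poisson bivector field $\pi$, a compatible $(1,1)$-tensor $N$, and a closed 3-form $\phi$ which accounts for the Nijenhuis torsion of $N$:
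\begin{equation}\label{eq:torsion}
T_N(X,Y):=[NX,NY]-N\big([NX,Y]+[X,NY]-N[X,Y]\big)=\ps\phi(X,Y,\cdot).
\end{equation}
For $\phi=0$ these are the Poisson Nijenhuis manifolds of Magri and Morosi \cite{MM}. The main examples with $\phi\neq0$ are generalized complex manifolds \cite{Cr,SX} and the phase spaces of closed Toda lattices and related systems \cite{FMOP,FMP,CFMP}.

A closed 2-form $B$ acts on these structures by the \emph{gauge transformation} $N\mapsto N+\ps B^\flat$, which fixes $\pi$ and changes $\phi$ \cite{CN,FMP}. The Toda examples are gauge transforms of Poisson Nijenhuis structures. Locally, so are generalized complex manifolds: by a deep theorem of Bailey \cite{Ba}, which completes \cite{AB}, they are locally equivalent to products of symplectic and holomorphic Poisson manifolds. The torsion is also locally removable in dimension three, away from the zeros of $\pi$ \cite{CMP}.

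This raises three questions. What does a Poisson quasi-Nijenhuis manifold look like near an arbitrary point? How much of generalized complex geometry survives without the algebraic equation $J^2=-1$? And is every Poisson quasi-Nijenhuis manifold locally a gauge transform of a Poisson Nijenhuis manifold?

A tensor with zero torsion splits locally according to its eigenvalues, and is holomorphic in the directions of the non-real ones \cite{Tu,BKM}. In the presence of $\phi$ the eigendistributions need not be involutive, and the eigenvalues change under gauge transformations. What does not change is the endomorphism induced by $N$ on the normal space $T_xM/\im\ps_x$ of the symplectic leaf. We call its complex eigenvalues, counted with algebraic multiplicity, the \emph{transverse eigenvalues} at $x$. We prove

\begin{thmA}
Let $x_0$ be any point of a smooth Poisson quasi-Nijenhuis manifold. Let $\lambda_1,\dots,\lambda_k$ be the distinct real transverse eigenvalues at $x_0$, and $\mu_1,\dots,\mu_l$ those in the upper half-plane. Then a neighbourhood of $x_0$ is gauge equivalent to a product
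$$S\times M_1\times\dots\times M_k\times Z_1\times\dots\times Z_l,$$
where
\begin{itemize}
\item $S$ is symplectic, with $N=0$ and $\phi=0$;
\item $M_j$ is a Poisson quasi-Nijenhuis manifold, at whose base point $\pi$ vanishes and $\lambda_j$ is the only eigenvalue of $N$;
\item $Z_j$ is a holomorphic Poisson quasi-Nijenhuis manifold, at whose base point $\pi$ vanishes and $\mu_j$ is the only eigenvalue of $N$ on $T^{1,0}Z_j$.
\end{itemize}
The real dimension of $M_j$ and the complex dimension of $Z_j$ are the multiplicities of $\lambda_j$ and $\mu_j$.
\end{thmA}

Nothing is assumed about the rank of $\pi$ or the Jordan type of $N$ near $x_0$.

Sti\'enon and Xu showed that every generalized complex structure gives a Poisson quasi-Nijenhuis structure. Its transverse eigenvalues can only be $\pm i$. Our second result is a global converse, in which the equation $J^2=-1$ is replaced by an open condition.

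\begin{thmB}
A Poisson quasi-Nijenhuis manifold without real transverse eigenvalues carries a canonical twisted generalized complex structure with the same Poisson bivector field. If the Poisson quasi-Nijenhuis structure comes from a generalized complex structure $J$, the construction gives back $J$, up to canonical isomorphism.
\end{thmB}

We say that the torsion is \emph{removable} at $x_0$ if $(\pi,N+\ps B^\flat)$ is Poisson Nijenhuis for some closed 2-form $B$ defined near $x_0$. The answer to the third question is negative, and the threshold is sharp.

\begin{thmC}
\begin{enumerate}
\item The torsion is removable at every point where all transverse eigenvalues have multiplicity at most two, and at every regular point of $\pi$.
\item There is a polynomial Poisson quasi-Nijenhuis structure on $\R^3$ whose torsion is not removable at the origin. It remains non-removable after taking the product with any other Poisson quasi-Nijenhuis manifold.
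\end{enumerate}
\end{thmC}

Finally, the holomorphic factors force a global rigidity. For $\pi=0$ this is the constancy of non-real eigenvalues proved in \cite{BKM}.

\begin{thmD}
On a compact Poisson quasi-Nijenhuis manifold, the non-real transverse eigenvalues at all points together form a discrete subset of $\C\setminus\R$. If there are no real transverse eigenvalues, this set is finite.
\end{thmD}

The proofs rest on one construction. A Poisson quasi-Nijenhuis structure defines a pencil of Courant algebroids $E_\lambda$, and $E_\lambda$ is exact unless $\lambda$ is a transverse eigenvalue. We integrate these exact Courant algebroids along a contour in the $\lambda$-plane, by a continuous version of the Baer sum \cite{Se}. As with the Manin triples of loop algebras \cite{Dr}, the families which extend holomorphically to either side of the contour form two transverse Dirac structures. When the contour is the real line, they define a generalized complex structure. We then put the pair of Dirac structures in normal form and lift that normal form to the whole pencil.

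Two limits of these results should be stated. Bailey's theorem is an input to Theorem A and is not reproved here. Also, we do not classify the factors with a single eigenvalue. Already for $N=0$ that would mean classifying all germs of Poisson structures.

\paragraph{Notations}
We write $\ps\xi=\pi(\xi,\cdot)$, $B^\flat X=B(X,\cdot)$ and $[X,Y]_N=[NX,Y]+[X,NY]-N[X,Y]$. The derivation of degree 0 of $\Omega^\bullet(M)$ extending $N^*$ is denoted by $i_N$. Courant brackets $\cb{\cdot}{\cdot}$ are taken in their non-skew form. All data are $C^\infty$, manifolds have no boundary, and neighbourhoods of a base point are shrunk without mention.

\section{Preliminaries}

\begin{defn}[\cite{SX}]
A Poisson quasi-Nijenhuis structure consists of a Poisson bivector field $\pi$, a $(1,1)$-tensor $N$ and a 3-form $\phi$, such that $\phi$ and $i_N\phi$ are closed, Eq.~\eqref{eq:torsion} holds, and $\pi$ and $N$ are compatible:
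$$N\ps=\ps N^*,\qquad [\xi,\eta]_{N\ps}=[N^*\xi,\eta]_{\ps}+[\xi,N^*\eta]_{\ps}-N^*[\xi,\eta]_{\ps}.$$
Here $[\xi,\eta]_P=\mathcal L_{P\xi}\eta-i_{P\eta}d\xi$ for a skew map $P:T^*M\to TM$.
\end{defn}

A holomorphic structure of this kind is given by holomorphic tensors satisfying the same equations. We regard it as a real structure by adding to each tensor its conjugate.

\begin{defn}[\cite{LWX,Se}]
A Courant algebroid is a vector bundle $E\to M$ with a nondegenerate symmetric pairing, an anchor $\rho:E\to TM$ and a bracket on sections, such that
\begin{gather}
\cb{u}{\cb{v}{w}}=\cb{\cb{u}{v}}{w}+\cb{v}{\cb{u}{w}},\label{eq:jac}\\
\rho(u)\ip{v}{w}=\ip{\cb{u}{v}}{w}+\ip{v}{\cb{u}{w}},\qquad
\cb{u}{v}+\cb{v}{u}=\rho^*d\ip{u}{v}.\label{eq:metric}
\end{gather}
A Dirac structure is a subbundle $L=L^\perp$ whose sections are closed under the bracket.
\end{defn}

The axioms imply $\rho\rho^*=0$ and
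\begin{equation}\label{eq:conseq}
\rho\cb{u}{v}=[\rho u,\rho v],\qquad \cb{u}{\rho^*\xi}=\rho^*\mathcal L_{\rho u}\xi,\qquad \cb{\rho^*\xi}{u}=-\rho^*i_{\rho u}d\xi .
\end{equation}

The Courant algebroid is \emph{exact} if $\rho$ is onto and $E$ has rank $2\dim M$. By a \emph{splitting} we always mean a right inverse $\sigma$ of $\rho$ with isotropic image. It identifies $E$ with $TM\oplus T^*M$, with pairing $\xi(Y)+\eta(X)$ and bracket
\begin{equation}\label{eq:std}
\cb{X+\xi}{Y+\eta}=[X,Y]+\mathcal L_X\eta-i_Yd\xi+H(X,Y,\cdot).
\end{equation}
The closed 3-form $H(X,Y,Z)=\ip{\cb{\sigma X}{\sigma Y}}{\sigma Z}$ is the \emph{curvature} of $\sigma$, and $\sigma$ is \emph{flat} if $H=0$. Every other splitting has the form $\sigma+B:=\sigma+\rho^*B^\flat$ for a 2-form $B$, and its curvature is $H+dB$.

A \emph{twisted generalized complex structure} is an orthogonal endomorphism $J$ of an exact Courant algebroid, with $J^2=-1$, whose eigenbundles are complex Dirac structures. Its Poisson bivector field is given by $\rho J\rho^*$.

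We will use Weinstein's splitting theorem for Poisson manifolds \cite{We}, and the following two normal forms.

\begin{them}\label{thm:quoted}
Let $E\to M$ be an exact Courant algebroid and $x_0\in M$.
\begin{enumerate}
\item \textup{(\cite{Bl}, see also \cite{BLM})} Let $L\subset E$ be a Dirac structure. Near $x_0$ there are a flat splitting and a decomposition $M=M'\times M''$ in which $L$ is the product of $TM'$ and the graph of a Poisson structure on $M''$ vanishing at the base point.
\item \textup{(\cite{Ba}, see also \cite{BCL})} Let $J$ be a twisted generalized complex structure on $E$ whose Poisson bivector field vanishes at $x_0$. Near $x_0$ there is a flat splitting whose image is $J$-invariant, and $J$ induces through it a complex structure on $M$.
\end{enumerate}
\end{them}

\begin{lem}\label{lem:prim}
Let $T$ be the tangent bundle of a foliation, or the bundle $T^{0,1}$ of a complex structure. Let $H$ be a closed 3-form which vanishes whenever two of its arguments lie in $T$. Then locally $H=dC$, where $i_YC=0$ for all $Y\in T$.
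\end{lem}

\begin{proof}
Choose coordinates $(x,y)$ with $T$ spanned by the $\partial_y$, where $y=\bar x$ in the complex case. The part of $H$ containing one $dy$ is $d_y$-closed. By the Poincar\'e lemma with parameters, or the Dolbeault lemma, it equals $d_yC_1$ for a form $C_1$ containing no $dy$. Then $H-dC_1$ is closed and contains no $dy$. It is therefore a closed form in the variables $x$ alone, holomorphic in the complex case, and has a primitive of the same kind.
\end{proof}

\section{Courant pencils}

In this section we rephrase Poisson quasi-Nijenhuis structures so that gauge transformations become changes of splitting. This is a variant of the descriptions by deformed Courant brackets in \cite{SX,An,KS}.

\begin{defn}
A \emph{Courant pencil} is an exact Courant algebroid $(E,\rho,\cb{\cdot}{\cdot})$ with a second anchor $\rho'$ and a second bracket $\cb{\cdot}{\cdot}'$ such that, for every $\lambda\in\R$,
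$$\rho_\lambda=\rho'-\lambda\rho,\qquad \cb{\cdot}{\cdot}_\lambda=\cb{\cdot}{\cdot}'-\lambda\cb{\cdot}{\cdot}$$
define a Courant algebroid $E_\lambda$ with the given pairing.
\end{defn}

The axioms are polynomial in $\lambda$, so they also hold on $E\otimes\C$ for complex $\lambda$. For a skew endomorphism $A$ of $E$, put
$$\cb{u}{v}_A=\cb{Au}{v}+\cb{u}{Av}-A\cb{u}{v}.$$

\begin{prop}\label{prop:dict}
\begin{enumerate}
\item Let $E$ be a Courant pencil and $\sigma$ a splitting of $\rho$. There are a unique bivector field $\pi$, $(1,1)$-tensor $N$ and closed 3-form $\phi$ such that
\begin{equation}\label{eq:dict}
\rho'=\rho A,\qquad \cb{u}{v}'=\cb{u}{v}_A+\phi(\rho u,\rho v,\cdot),\qquad A=\begin{pmatrix}N&\ps\\0&-N^*\end{pmatrix}.
\end{equation}
One has $N\ps=\ps N^*$. Replacing $\sigma$ by $\sigma+B$ fixes $\pi$ and replaces $N$ by $N_B=N+\ps B^\flat$.
\item Eq.~\eqref{eq:dict} is a one-one correspondence between Courant pencils with a flat splitting and Poisson quasi-Nijenhuis structures.
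\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $\ps=\rho'\rho^*$ and $N=\rho'\sigma$. Their dependence on $\sigma$ is as stated. In the identity $\rho_\lambda\rho_\lambda^*=0$, the coefficient of $\lambda$ says that $\pi$ is skew, and the constant term says that $N\ps=\ps N^*$.

Both $\cb{\cdot}{\cdot}'$ and $\cb{\cdot}{\cdot}_A$ satisfy Eqs.~\eqref{eq:metric} with anchor $\rho'$. Hence
$$\psi(u,v,w)=\ip{\cb{u}{v}'-\cb{u}{v}_A}{w}$$
is totally skew, and therefore tensorial. The coefficient of $\lambda$ in $\rho_\lambda\cb{u}{v}_\lambda=[\rho_\lambda u,\rho_\lambda v]$ gives
$$\rho\cb{u}{v}'=[\rho'u,\rho v]+[\rho u,\rho'v]-\rho'\cb{u}{v}=\rho\cb{u}{v}_A.$$
Thus $\psi$ vanishes when an argument lies in $T^*M$, and $\psi$ is the pullback of a 3-form $\phi$.

The coefficient of $\lambda$ in Eq.~\eqref{eq:jac} is a linear condition on $\cb{\cdot}{\cdot}'$. It holds for $\cb{\cdot}{\cdot}_A$, which is the derivative at $t=0$ of the brackets $e^{-tA}\cb{e^{tA}\cdot}{e^{tA}\cdot}$. For the term in $\phi$ it is the condition $d\phi=0$, just as for $H$ in Eq.~\eqref{eq:std}.

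(ii) Let $H=0$ and $d\phi=0$. By the last paragraph, Eq.~\eqref{eq:dict} defines a pencil exactly when $\cb{\cdot}{\cdot}'$ is a Courant bracket. We have
$$\cb{\xi}{\eta}'=[\xi,\eta]_{\ps},\qquad \cb{X}{Y}'=[X,Y]_N+\phi(X,Y,\cdot),$$
and Eqs.~\eqref{eq:metric} determine the mixed brackets. So this is the double bracket of $((T^*M)_\pi,d_N,\phi)$, where $d_N=[i_N,d]$. By \cite[Theorem 2.6 and Proposition 3.5]{SX}, it is a Courant bracket exactly when $(\pi,N,\phi)$ is Poisson quasi-Nijenhuis.
\end{proof}

Two Poisson quasi-Nijenhuis manifolds are \emph{gauge equivalent} if their pencils are isomorphic. Equivalently, after a diffeomorphism they come from two flat splittings of one pencil, and so differ by a closed 2-form.

For any splitting, with curvature $H$, put $\Phi=\phi+i_NH$. Eqs.~\eqref{eq:std} and \eqref{eq:dict} give
\begin{gather}
\cb{X}{Y}'=[X,Y]_N-\ps H(X,Y,\cdot)+\Phi(X,Y,\cdot),\label{eq:XY}\\
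\rho_\lambda(X+\xi)=(N-\lambda)X+\ps\xi,\qquad \rho_\lambda^*\xi=-\ps\xi+(N^*-\lambda)\xi.\label{eq:rho}
\end{gather}
In particular, $\lambda$ is a transverse eigenvalue at $x$ exactly when $\rho_\lambda$ is not onto at $x$.

\begin{ex}\label{ex:gc}
Let $J$ be a twisted generalized complex structure on $E$. Put $\rho'=\rho J$ and $\cb{\cdot}{\cdot}'=\cb{\cdot}{\cdot}_J$. Integrability of $J$ says that $J-\lambda$ carries $\cb{\cdot}{\cdot}_\lambda$ to $\cb{\cdot}{\cdot}$. It also carries $\rho_\lambda$ to $\rho$ and multiplies the pairing by $1+\lambda^2$. We therefore get a Courant pencil without real transverse eigenvalues. In the untwisted case it is the pencil of the Poisson quasi-Nijenhuis structure attached to $J$ in \cite[Section 7]{SX}.
\end{ex}

\begin{lem}\label{lem:res}
Assume that $R_\lambda=(N-\lambda)^{-1}$ exists. Then $\sigma R_\lambda$ is a splitting of $E_\lambda$, with curvature
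\begin{equation}\label{eq:Hl}
H_\lambda=(\Phi-\lambda H)(R_\lambda\,\cdot,R_\lambda\,\cdot,R_\lambda\,\cdot).
\end{equation}
If $R^B_\lambda=(N_B-\lambda)^{-1}$ exists as well, then $(\sigma+B)R^B_\lambda=\sigma R_\lambda+\rho_\lambda^*B_\lambda^\flat$, where $B_\lambda$ is the 2-form
\begin{equation}\label{eq:Bl}
B_\lambda(X,Y)=B(R^B_\lambda X,R_\lambda Y).
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from Eqs.~\eqref{eq:XY} and \eqref{eq:rho}. For the second, put $\xi=R_\lambda^*B^\flat R^B_\lambda X$. Since $R^B_\lambda-R_\lambda=-R_\lambda\ps B^\flat R^B_\lambda$ and $R_\lambda\ps=\ps R_\lambda^*$, we have
$$\rho_\lambda^*\xi=(R^B_\lambda-R_\lambda)X+B^\flat R^B_\lambda X,$$
as required. The tensor $B_\lambda$ is skew because both splittings are isotropic.
\end{proof}

\section{Generalized complex structures}\label{sec:gc}

We now integrate a pencil along a contour. We treat two cases together:
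\begin{itemize}
\item[(R)] $D_+$ is a finite union of open discs in $\C$ with disjoint closures, stable under conjugation, and $\kappa=1$;
\item[(C)] $D_+$ is the upper half-plane, and $\kappa=1/(2i)$.
\end{itemize}
Let $\Gamma$ be the boundary of $D_+$ in $\C P^1$, and $D_-$ the complement of $D_+\cup\Gamma$. We write $\int_\Gamma g$ for the contour integral of $g(\lambda)\,d\lambda$, multiplied by the constant for which
$$\int_\Gamma g=\kappa^{-1}\sum_{a\in D_+}\Res_a g$$
whenever $g\,d\lambda$ is rational without poles on $\Gamma$. In both cases $\int_\Gamma$ intertwines $g(\lambda)\mapsto\overline{g(\bar\lambda)}$ with complex conjugation.

A \emph{family of weight $k$} is a smooth family $w_\lambda$, $\lambda\in\Gamma$, of complex sections of a bundle over $M$, with values in $\mathcal O(k)$. Concretely, regularity at $\infty$ refers to $\lambda^{-k}w_\lambda$ as a function of $1/\lambda$. The same convention applies to holomorphic extensions to $D_\pm$, which are required to be smooth up to $\Gamma$.

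By the Cauchy integral formula, a family of weight $-1$ is uniquely a sum $u=u^++u^-$, where $u^\pm$ extends holomorphically to $D_\mp$. In case (C) this is the Fourier decomposition on a circle, after a Cayley transform. If $u$ is rational, $u^+$ collects the poles in $D_+$. The decomposition depends smoothly on the point of $M$.

Let $E$ be a Courant pencil with no transverse eigenvalue on $\Gamma$. Let $\mathcal U$ be the space of families $u$ of sections of $E\otimes\C$, of weight $-1$, for which the vector field
$$\an(u)=\rho_\lambda u_\lambda$$
does not depend on $\lambda$. By Eqs.~\eqref{eq:conseq}, $\mathcal U$ is closed under the pointwise bracket $\cb{u_\lambda}{v_\lambda}_\lambda$. Give it the pairing $\int_\Gamma\ip{u_\lambda}{v_\lambda}$ and the real structure $u_\lambda\mapsto\overline{u_{\bar\lambda}}$. Let $\mathcal I\subset\mathcal U$ consist of the families $\rho_\lambda^*\xi_\lambda$, where $\xi$ has weight $-2$ and $\int_\Gamma\xi=0$.

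\begin{them}\label{thm:F}
\begin{enumerate}
\item The quotient $\mathcal U/\mathcal I$ is the space of complex sections of a real exact Courant algebroid $F$ with anchor $\an$. A real family $s_\lambda$ of splittings of the $E_\lambda$, of weight $-1$ and curvature $H_\lambda$, induces a splitting of $F$ with curvature $\int_\Gamma H_\lambda$.
\item The families which extend holomorphically to $D_\mp$ define a complex Dirac structure $L_\pm$, and $F\otimes\C=L_+\oplus L_-$. In case \textup{(R)} both are real. In case \textup{(C)} they are conjugate.
\item The $L_+$-component of $\xi\in T^*M\subset F$ has anchor $\kappa\,\ps\xi$.
\end{enumerate}
\end{them}

\begin{proof}
(i) Each $E_\lambda$ with $\lambda\in\Gamma$ is exact, including $\lambda=\infty$ after rescaling. Their splittings form an affine bundle over $M\times\Gamma$, so a real family $s_\lambda$ exists. Every $u\in\mathcal U$ is uniquely of the form $s_\lambda X+\rho_\lambda^*\xi_\lambda$, with $X=\an(u)$ and $\xi$ of weight $-2$. The map $u\mapsto X+\int_\Gamma\xi$ is onto the complex sections of $TM\oplus T^*M$, and its kernel is $\mathcal I$. We have
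$$\cb{s_\lambda X+\rho_\lambda^*\xi_\lambda}{s_\lambda Y+\rho_\lambda^*\eta_\lambda}_\lambda
=s_\lambda[X,Y]+\rho_\lambda^*\big(\mathcal L_X\eta_\lambda-i_Yd\xi_\lambda+H_\lambda(X,Y,\cdot)\big).$$
As $X$ and $Y$ do not depend on $\lambda$, the map carries this bracket to the bracket \eqref{eq:std} with the closed 3-form $\int_\Gamma H_\lambda$. It also preserves pairings and real structures.

(ii) Let $u\in\mathcal U$. The families $\rho_\lambda u^+_\lambda$ and $\an(u)-\rho_\lambda u^-_\lambda$ have weight 0 and agree on $\Gamma$. They extend holomorphically to opposite sides of $\Gamma$, so they are constant by Liouville's theorem. Hence $u^\pm\in\mathcal U$, and $L_++L_-=F\otimes\C$ at each point of $M$.

If $u$ and $v$ extend to the same side, then $\ip{u}{v}\,d\lambda$ is a holomorphic 1-form there, and its integral is zero. So $L_+$ and $L_-$ are isotropic. Since they span, they are complementary and Lagrangian. The projection onto $L_\pm$ is induced by $u\mapsto u^\pm$. Thus $L_\pm$ are smooth subbundles, and their sections are represented by holomorphically extendable families. The bracket of two such families extends to the same side, so $L_\pm$ are Dirac structures. Conjugation preserves $D_\pm$ in case (R) and exchanges them in case (C).

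(iii) In case (R) take $a\in D_+$ and $g=1/(\lambda-a)$. In case (C) take $a=i$ and $g=1/(1+\lambda^2)$. Then $\int_\Gamma g=1$, so $\xi$ is represented by $u=g\,\rho_\lambda^*\xi$, and $u^+=\kappa\,\rho_a^*\xi/(\lambda-a)$. By Eqs.~\eqref{eq:rho}, $\rho_\lambda\rho_a^*=(\lambda-a)\ps$. Hence $\an(u^+)=\kappa\,\ps\xi$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem~\ref{thm:F} in case (C), and let $J_F$ be multiplication by $\pm i$ on $L_\pm$. This is a twisted generalized complex structure, and no choice entered its definition. By (iii), $\an(J_F\xi)=2i\kappa\,\ps\xi=\ps\xi$.

Suppose that the pencil comes from $J$ as in Example~\ref{ex:gc}. The map $E\to F$ which sends $e$ to the class of $(J-\lambda)^{-1}e$ preserves anchors and brackets. It preserves pairings because $\int_\Gamma(1+\lambda^2)^{-1}=1$, so it is an isomorphism. If $Je=\pm ie$, the family is $e/(\pm i-\lambda)$, which represents an element of $L_\pm$. So the isomorphism carries $J$ to $J_F$.
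\end{proof}

\begin{rmk}
The proof applies to any Courant pencil. Hence a Poisson structure underlies a twisted generalized complex structure exactly when it underlies a pencil all of whose real members are exact. If such a Poisson structure is integrable, it follows from \cite{BG} that it integrates to a weakly holomorphic symplectic groupoid.
\end{rmk}

\section{The splitting theorem}

The goal of this section is to prove Theorem A. We first split off the symplectic leaf.

\begin{prop}\label{prop:leaf}
Near any point $x_0$, a Poisson quasi-Nijenhuis manifold is gauge equivalent to a product $(S,\pi_S,0,0)\times(M',\pi',N',\phi')$, where $\pi_S$ is nondegenerate and $\pi'$ vanishes at the base point.
\end{prop}

\begin{proof}
By Weinstein's theorem we may write $M=S\times M'$ and $\pi=\pi_S+\pi'$. Let $y^a$ be Darboux coordinates on $S$ and put $Y_a=\ps dy^a$. These are constant vector fields spanning $TS$.

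Since $N\ps$ is skew, there is a 2-form $B$ with $B(X,Y_a)=dy^a(NX)$ for all $X$. Change the splitting by $B$. Then $N^*dy^a=0$, and hence $NY_a=\ps N^*dy^a=0$. The new splitting may have curvature $H$.

By Eqs.~\eqref{eq:rho}, $Y_a=-\rho'^*dy^a$. So $\cb{Y_a}{\cdot}'=0$ by Eqs.~\eqref{eq:conseq}, and Eq.~\eqref{eq:XY} yields
\begin{equation}\label{eq:leaf}
(\mathcal L_{Y_a}N)X=\ps H(Y_a,X,\cdot),\qquad i_{Y_a}\Phi=0.
\end{equation}
Applying $dy^b$ to the first equation gives $H(Y_a,X,Y_b)=0$. By Lemma~\ref{lem:prim}, $H=-dC$ with $i_{Y_a}C=0$. Changing the splitting by $C$ makes it flat and preserves the condition $N^*dy^a=0$. Eqs.~\eqref{eq:leaf} now read $\mathcal L_{Y_a}N=0$ and $i_{Y_a}\phi=0$. As $\phi$ is closed, both $N$ and $\phi$ come from $M'$.
\end{proof}

The main step is the following

\begin{prop}\label{prop:spec}
Let $D_\pm$ and $\Gamma$ be as in Section~\ref{sec:gc}. Assume that $\pi(x_0)=0$ and that $N(x_0)$ has no eigenvalue on $\Gamma$. Then, near $x_0$, the structure is gauge equivalent
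\begin{itemize}
\item in case \textup{(R)}, to a product $M_+\times M_-$, where the eigenvalues on $M_\pm$ lie in $D_\pm$;
\item in case \textup{(C)}, to a holomorphic structure whose eigenvalues on $T^{1,0}$ lie in $D_+$.
\end{itemize}
\end{prop}

We keep these hypotheses in the next two lemmas. Let $F$ and $L_\pm$ be given by Theorem~\ref{thm:F} near $x_0$. Call a real splitting $s$ of $F$ \emph{adapted} if $TM\otimes\C=T_+\oplus T_-$, where $T_\pm=s^{-1}(L_\pm)$. A form has \emph{type} $(p,q)$ if it is a section of $\wedge^pT_+^*\otimes\wedge^qT_-^*$.

\begin{lem}\label{lem:flat}
Near $x_0$ there is a flat adapted splitting of $F$.
\end{lem}

\begin{proof}
In case (C) this is Theorem~\ref{thm:quoted}(ii). Consider case (R). If $l_\pm\in L_\pm$ have opposite anchors, then $l_++l_-\in T^*M$. So Theorem~\ref{thm:F}(iii) gives $\an(L_+)\cap\an(L_-)=0$ at $x_0$.

By Theorem~\ref{thm:quoted}(i) there are flat splittings $s_\pm$ and distributions $V_\pm$ with $s_\pm(V_\pm)\subset L_\pm$ and $V_\pm=\an(L_\pm)$ at $x_0$. Thus $TM=V_+\oplus V_-$. Identify $F$ with $TM\oplus T^*M$ by $s_+$. Then $s_-=s_++d\alpha$ for a 1-form $\alpha$. Write $e^{t\,d\alpha}(X+\xi)=X+\xi+t\,i_Xd\alpha$. This is the flow of the derivation $-\cb{\alpha}{\cdot}$. Put
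$$L^t=e^{(t-1)d\alpha}L_-,\qquad 0\le t\le1,$$
so that $V_-\subset L^0$ and $L^1=L_-$.

At $x_0$, an element of $L_+\cap L^t$ has zero anchor. It is then a covector, so it lies in $L_+\cap L_-=0$. Hence, near $x_0$, we can write $\alpha=u_t+v_t$ with $u_t$ in $L_+$ and $v_t$ in $L^t$. The vector field $\an(u_t)=-\an(v_t)$ vanishes at $x_0$. The time-dependent derivation $-\cb{u_t}{\cdot}$ therefore integrates, for $0\le t\le1$, to local automorphisms $\Psi_t$ of $F$ fixing $x_0$. They preserve $L_+$.

The automorphisms $e^{-t\,d\alpha}\Psi_t$ are generated by $\cb{e^{-t\,d\alpha}v_t}{\cdot}$. Since $e^{-t\,d\alpha}v_t$ is a section of $L^0$, they preserve $L^0$. So $\Psi_1L^0=L_-$, and $\Psi_1(TM)=\Psi_1V_+\oplus\Psi_1V_-$ is the image of a flat adapted splitting.
\end{proof}

Any splitting $\sigma$ of $E$ gives, near $x_0$, the family of splittings $\sigma R_\lambda$, and hence a splitting $s_\sigma$ of $F$. Locating the poles of $R_\lambda X$ shows that $s_\sigma$ is adapted, and that $T_\pm$ is the sum of the generalized eigenspaces of $N$ with eigenvalues in $D_\pm$. By Lemma~\ref{lem:res},
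\begin{equation}\label{eq:hat}
s_{\sigma+B}=s_\sigma+\widehat B,\qquad \widehat B(X,Y)=\int_\Gamma B(R^B_\lambda X,R_\lambda Y).
\end{equation}

\begin{lem}\label{lem:lift}
Near $x_0$, every adapted splitting $s$ of $F$ equals $s_\sigma$ for some splitting $\sigma$ of $E$.
\end{lem}

\begin{proof}
Fix any $\sigma$, take types with respect to $s_\sigma$, and write $s=s_\sigma+\beta$. Let $K$ be $\pm1$ on $T_\pm$. In the splitting $s_\sigma$, the endomorphism of $F\otimes\C$ equal to $\pm1$ on $L_\pm$ is
$$\begin{pmatrix}K&2\kappa\ps\\0&-K^*\end{pmatrix}.$$
The splitting $s_\sigma+\beta$ is adapted exactly when this matrix preserves the graph of $\beta$, that is, when
\begin{equation}\label{eq:ric}
(\beta^{2,0}-\beta^{0,2})^\flat+\kappa\,\beta^\flat\ps\beta^\flat=0.
\end{equation}
Two solutions of Eq.~\eqref{eq:ric} with the same $(1,1)$-part agree near $x_0$. Indeed, their difference $\delta$ satisfies $|\delta|\le\mathrm{const}\cdot|\pi|\,|\delta|$, and $\pi(x_0)=0$.

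It is thus enough to find a real $(1,1)$-form $B$ with $\widehat B^{1,1}=\beta^{1,1}$. This is a pointwise equation, smooth in $x$ and $B$. At $x_0$ we have $R_\lambda^B=R_\lambda$, so it is linear there. Let $a$ and $c$ be the commuting operators on $T_+^*\otimes T_-^*$ given by applying $N$ in the first and second argument. At $x_0$ the map $B\mapsto\widehat B^{1,1}$ is
$$\int_\Gamma(a-\lambda)^{-1}(c-\lambda)^{-1}=\kappa^{-1}(a-c)^{-1}.$$
The spectra of $a$ and $c$ are disjoint, so this is defined and invertible. The implicit function theorem giv es $B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:spec}]
By Lemmas~\ref{lem:flat} and \ref{lem:lift}, we can choose $\sigma$ so that $s_\sigma$ is flat. Then $T_\pm$ are involutive. There are coordinates $(x,y)$ with $T_+$ spanned by the $\partial_x$ and $T_-$ by the $\partial_y$. In case (C) the $x$ are holomorphic coordinates and $y=\bar x$. The tensor $N$ preserves $T_\pm$,and $\ps T_\pm^*\subset T_\pm$ because $N\ps=\ps N^*$. The splitting $\sigma$ need not be flat, and we first correct this.

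\medskip\noindent\textsc{The mixed components.}
On forms of type $(2,1)$, let $a,b,c$ be the commuting operators given by applying $N$ in the three arguments. The spectra of $a,b$ lie in $D_+$, and that of $c$ lies in $D_-$. By Eq.~\eqref{eq:Hl},
$$H_\lambda^{2,1}=(a-\lambda)^{-1}(b-\lambda)^{-1}H^{2,1}
+(a-\lambda)^{-1}(b-\lambda)^{-1}(c-\lambda)^{-1}(\Phi^{2,1}-cH^{2,1}).$$
The first term is $O(\lambda^{-2})$ and has all its poles in $D_+$, so its integral vanishes. The integral of the second term is $\kappa^{-1}(a-c)^{-1}(b-c)^{-1}(\Phi^{2,1}-cH^{2,1})$. Flatness of $s_\sigma$ means $\int_\Gamma H_\lambda=0$, so
\begin{equation}\label{eq:mixed}
\Phi^{2,1}=cH^{2,1},\qquad H^{2,1}_\lambda=(a-\lambda)^{-1}(b-\lambda)^{-1}H^{2,1}.
\end{equation}
The same holds in type $(1,2)$ with the roles of $T_\pm$ exchanged.

\medskip\noindent\textsc{Removing the curvature.}
Put $H_\lambda^+=H_\lambda^{3,0}+H_\lambda^{2,1}$ and $H_\lambda^-=H_\lambda^{1,2}+H_\lambda^{0,3}$. By Eqs.~\eqref{eq:Hl} and \eqref{eq:mixed}, $H^\pm_\lambda$ is rational in $\lambda$, vanishes at $\infty$, and has all its poles in $D_\pm$. Since $dH_\lambda^+=-dH_\lambda^-$, both sides have no poles and hence vanish. As $\lambda\to\infty$, $\lambda^2H^+_\lambda$ tends to $H^{3,0}+H^{2,1}$. So this form is closed, and likewise $H^{1,2}+H^{0,3}$.

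By Lemma~\ref{lem:prim}, $H=-dC$ for a form $C=C^{2,0}+C^{0,2}$. In case (C) we take the two components to be conjugate, so $C$ is real in both cases. The tensor $N_C$ still preserves $T_\pm$. In Eq.~\eqref{eq:hat} for $\widehat C$, the integrand is zero on mixed pairs. On two vectors of $T_\pm$ it is $O(\lambda^{-2})$, with all its poles in $D_\pm$. Hence $\widehat C=0$.

Replacing $\sigma$ by $\sigma+C$, we may therefore assume that $\sigma$ and $s_\sigma$ are both flat. The resulting Poisson quasi-Nijenhuis structure is gauge equivalent to the given one.

\medskip\noindent\textsc{Separating the variables.}
Now $H=0$ and $\Phi=\phi$. By Eq.~\eqref{eq:mixed}, $\phi=\phi^{3,0}+\phi^{0,3}$. As $\phi$ is closed, $\phi^{3,0}$ depends only on $x$, and $\phi^{0,3}$ only on $y$.

Let $X\in T_+$ and $Y\in T_-$ be coordinate vector fields. By Eq.~\eqref{eq:torsion}, $T_N(X,Y)=0$. The $T_+$-component of this equation is
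$$N(\partial_YN)X=(\partial_{NY}N)X.$$
So the linear map $Y\mapsto(\partial_YN)X$ from $T_-$ to $T_+$ commutes with $N$. The two spectra are disjoint, so the map is zero. Hence $N|_{T_+}$ depends only on $x$. In the same way, $N|_{T_-}$ depends only on $y$.

Finally let $\xi=dx^i$. Using what was just proved, Eq.~\eqref{eq:dict} gives $\cb{Y}{\xi}'=\partial_Y(\ps\xi)$. The identity $\rho'\cb{Y}{\xi}'=[NY,\ps\xi]$ becomes
$$N\,\partial_Y(\ps\xi)=\partial_{NY}(\ps\xi),$$
and therefore $\partial_Y(\ps\xi)=0$ by the same argument. Thus the part of $\pi$ in $\wedge^2T_+$ depends only on $x$, and symmetrically for $T_-$.

In case (R) we have shown that $(\pi,N,\phi)$ is a product, and in case (C) that it is holomorphic. The defining equations restrict to each block.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Proposition~\ref{prop:leaf} we may assume that $\pi(x_0)=0$. The transverse eigenvalues are then the eigenvalues of $N(x_0)$. Apply case (R) of Proposition~\ref{prop:spec} repeatedly, taking for $D_+$ a small disc around one $\lambda_j$, or two small discs around $\mu_j$ and $\bar\mu_j$. This gives one factor for each $\lambda_j$ and one for each pair $\{\mu_j,\bar\mu_j\}$. To each factor of the second kind apply case (C).
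\end{proof}

\section{Removing the torsion}

\begin{proof}[Proof of Theorem C(i)]
If all multiplicities are at most two, then each $M_j$ has real dimension at most two, and each $Z_j$ has complex dimension at most two. The 3-forms of all the factors in Theorem A then vanish. At a regular point, $\pi'$ vanishes identically in Proposition~\ref{prop:leaf}, so $N'$ has zero torsion by Eq.~\eqref{eq:torsion}.
\end{proof}

For the counterexample, consider on $\R^3$ the function $f$, volume form $\nu$ and Euler vector field $\mathcal E$ given by
$$f=x_1^4+x_2^4+x_3^4,\qquad \nu=dx_1\wedge dx_2\wedge dx_3,\qquad \mathcal E=\textstyle\sum x_i\partial_{x_i}.$$
Define
\begin{equation}\label{eq:example}
\pi(\xi,\eta)\,\nu=\xi\wedge\eta\wedge df,\qquad N=\mathcal E\otimes df-f\id,\qquad \phi=4f\nu.
\end{equation}
Tensors of this shape occur in the study of the three-dimensional case in \cite{CMP}. At the origin $\pi$ and $N$ vanish, so $0$ is a triple transverse eigenvalue.

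\begin{lem}
Eqs.~\eqref{eq:example} define a Poisson quasi-Nijenhuis structure on $\R^3$.
\end{lem}

\begin{proof}
The forms $\phi$ and $i_N\phi$ have top degree, so they are closed. By continuity it is enough to check the remaining equations away from the origin. There we have local coordinates $(u,v,f)$ with $\nu=du\wedge dv\wedge df$. In these coordinates $\pi=\partial_u\wedge\partial_v$, and
\begin{equation}\label{eq:vol}
\ps\nu(W,X,\cdot)=X(f)W-W(f)X.
\end{equation}
The pair $(\pi,N_0)$ with $N_0=3f\,\partial_f\otimes df$ is Poisson Nijenhuis, being the product of a symplectic plane and a line. The vector field $W=\mathcal E-3f\partial_f$ is divergence free, and $W(f)=f$. So $B=i_W\nu$ is closed, and $N=N_0+\ps B^\flat$ by Eq.~\eqref{eq:vol}. Hence $\pi$ and $N$ are compatible.

We have $N\mathcal E=3f\mathcal E$, and $NY=-fY$ if $Y(f)=0$. It follows that $T_N$ vanishes on two vectors tangent to a level set of $f$, and that $T_N(\mathcal E,Y)=-16f^2Y$ if $Y(f)=0$. By Eq.~\eqref{eq:vol}, this is Eq.~\eqref{eq:torsion}.
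\end{proof}

The curvature \eqref{eq:Hl} of this structure is
\begin{equation}\label{eq:Hex}
H_\lambda=\frac{4f\,\nu}{(3f-\lambda)(f+\lambda)^2}.
\end{equation}
The next lemma uses the classical fact that a nonzero holomorphic 2-form on a projective surface is not of the second kind \cite{HA}.

\begin{lem}\label{lem:K3}
For $c\in\C\setminus\{0\}$, the form $H_c$ is not the differential of a rational 2-form on $\C^3$.
\end{lem}

\begin{proof}
Suppose that $H_c=d\gamma$ with $\gamma$ rational. The form $H_c$ has a simple pole along the smooth surface $V=\{3f=c\}$, and its residue there is a nonzero multiple of $\omega=\nu/df$. The projective closure $\overline V$ is a smooth quartic, that is, a K3 surface, and $\omega$ extends to a nowhere vanishing holomorphic 2-form on it.

Let $P$ be the union of the components, other than $V$, of the polar sets of $H_c$ and $\gamma$. The complement of $V\setminus P$ in $\overline V$ is a curve. The kernel of the restriction map
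$$H^2(\overline V;\C)\to H^2(V\setminus P;\C)$$
is spanned by the classes of the components of this curve, which have Hodge type $(1,1)$. So it does not contain $[\omega]$. There is therefore a 2-cycle in $V\setminus P$ on which $\omega$ has a nonzero period.

A thin circle bundle over this cycle, in a tubular neighbourhood of $V$, is a 3-cycle disjoint from $V\cup P$. By Leray's residue formula, $H_c$ has a nonzero integral over it. This contradicts Stokes' theorem.
\end{proof}

\begin{proof}[Proof of Theorem C(ii)]
Let $M'$ be any Poisson quasi-Nijenhuis manifold, possibly a point, and let $p\in M'$. Suppose that a closed 2-form $B$ removes the torsion of $\R^3\times M'$ near $(0,p)$.

Let $\phi_B$ be the 3-form of the splitting $\sigma+B$. For large $\lambda$, let $H^B_\lambda$ be the curvature of $(\sigma+B)R^B_\lambda$. By Eq.~\eqref{eq:torsion}, $\phi_B$ vanishes when one argument lies in $\im\ps$. Since $R^B_\lambda$ preserves $\im\ps$, the same is true of $H_\lambda^B$. So $H^B_\lambda$ pulls back to zero on $\R^3\times\{p\}$.

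By Lemma~\ref{lem:res}, $H^B_\lambda=H_\lambda+dB_\lambda$. Restricting to $\R^3\times\{p\}$, we find that the form \eqref{eq:Hex} satisfies
\begin{equation}\label{eq:exact}
H_\lambda=d(Q/g),\qquad g=\det(N-\lambda)\det(N_B-\lambda),
\end{equation}
where $d$ acts on $x$ only. By Eq.~\eqref{eq:Bl}, $Q$ is a polynomial in $\lambda$ whose coefficients are smooth 2-forms. The function $g$ is a monic polynomial in $\lambda$ with smooth coefficients.

After clearing denominators, Eq.~\eqref{eq:exact} is a polynomial identity in $\lambda$. It remains true when the coefficients are replaced by their Taylor series at the origin, and $g$ remains nonzero. Now substitute $x\mapsto tx$, $dx\mapsto t\,dx$ and $\lambda\mapsto t^4\lambda$. This commutes with $d$ and embeds the fraction field of $\R[[x]][\lambda]$ in $\C(x,\lambda)((t))$. The form $H_\lambda$ becomes $t^{-5}H_\lambda$.

Comparing the coefficients of $t^{-5}$, we get $H_\lambda=d\gamma$, where $\gamma$ is a 2-form with coefficients in $\C(x,\lambda)$. For all but finitely many $c\in\C$ we may specialize to $\lambda=c$. This contradicts Lemma~\ref{lem:K3}.
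\end{proof}

\begin{rmk}
Take $M'$ to be symplectic. It follows that the germ \eqref{eq:example} never occurs as the transverse factor, in Proposition~\ref{prop:leaf}, of a Poisson Nijenhuis manifold of any dimension. Thus Poisson quasi-Nijenhuis geometry has local models which cannot be obtained from Poisson Nijenhuis manifolds by gauge transformations and passage to transversals.
\end{rmk}

\section{Compact manifolds}

\begin{proof}[Proof of Theorem D]
Let $\Sigma\subset M\times\C$ be the set of pairs $(x,\lambda)$ such that $\rho_\lambda$ is not onto at $x$. It is closed, and $|\lambda|$ is bounded on it by the norm of $N$. Hence $\Sigma$ is compact, and so is its image $\Lambda\subset\C$.

Let $(x_0,\mu)\in\Sigma$ with $\mu$ in the upper half-plane. Apply Theorem A at $x_0$, and let $Z$ be the holomorphic factor with eigenvalue $\mu$. The other factors, and the restriction of $N$ to $T^{0,1}Z$, have no eigenvalues close to $\mu$. So, near $(x_0,\mu)$, the set $\Sigma$ is the product of the other factors with the subset of $Z\times\C$ where the holomorphic bundle map
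$$(N-\lambda,\ps):T^{1,0}Z\oplus(T^{1,0}Z)^*\to T^{1,0}Z$$
is not onto. This subset is complex analytic. On each of its local irreducible components, the function $\lambda$ is either constant or open. Therefore either $\lambda$ is constant on $\Sigma$ near $(x_0,\mu)$, or $\mu$ is an interior point of $\Lambda$.

If the first alternative holds at every point of $\Sigma$ over $\mu$, then $\mu$ is isolated in $\Lambda$ by compactness. Thus every point of $\Lambda$ in the upper half-plane is isolated or interior. The interior points then form an open and closed subset of the upper half-plane. This subset is bounded, so it is empty. Since $\Lambda$ is stable under conjugation, $\Lambda\setminus\R$ is discrete. If $\Lambda$ does not meet $\R$, it is compact and discrete, hence finite.
\end{proof}

\end{document}
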